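\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Dsc}{D^{\mathrm{sc}}}
\newcommand{\Dcc}{D^{\mathrm{cc}}}
\newcommand{\B}{\{0,1\}}
\newcommand{\PTR}{\mathsf{PTR}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Tighter separations of classical and quantum query complexity\\
from subcube partition complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Boolean function with a monochromatic subcube partition of width $w$ can be
computed with $w^2$ queries. We show that $w^{2-o(1)}$ queries may be necessary
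even for a bounded-error quantum algorithm. The exponent is optimal, and improves
on the exponent $1.5$ of Ambainis, Kokainis, and Kothari (2016).

We also strengthen their classical separations of $w^{2-o(1)}$. We give a function
that requires $\Omega(w^2/\log^4 w)$ deterministic queries, and one that requires
$w^2/2^{O(\sqrt{\log w})}$ randomized queries. It follows that the bound of Aho,
Ullman, and Yannakakis on communication in terms of the partition number $\chi$ is
tight up to a power of $\log\log\chi$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In query complexity, an algorithm evaluates a known function $f:\B^n\to\B$ on an
unknown input and pays only for the input bits it inspects. We write $D(f)$ for the
number of queries needed by a deterministic algorithm, and $R(f)$ and $Q(f)$ for the
number needed by bounded-error randomized and quantum algorithms.

The leaves of a decision tree cut the hypercube into subcubes on which $f$ is
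constant. If we keep this property and forget the tree, we obtain the subcube
partition model \cite{FKW02}. The width of a subcube is the number of variables it
fixes, and $\Dsc(f)$ is the least $w$ for which $\B^n$ can be partitioned into
monochromatic subcubes of width at most $w$. Every total function satisfies
\begin{equation}
\label{eq:basic}
Q(f)\le R(f)\le D(f)\le \Dsc(f)^2 .
\end{equation}
Most general lower bound methods for classical query complexity are also lower
bounds on $\Dsc$, so the slack in the last inequality determines how badly these
methods can fail.

Savick\'y \cite{Sav02} separated decision trees from subcube partitions using an
iterated four-bit function. Kothari, Racicot-Desloges, and Santha \cite{KRS15}
proved that this function has $\Dsc(f)\le 3^h$, $D(f)=4^h$, and
$R(f)=\Omega(3.2^h)$ after $h$ iterations, which gives exponents of about $1.26$
for $D$ and $1.058$ for $R$. G\"o\"os, Pitassi, and Watson \cite{GPW18} raised the
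deterministic exponent to $1.5$, and G\"o\"os, Jayram, Pitassi, and Watson
\cite{GJPW18} did the same for the randomized one. To our knowledge, the strongest
separations to date are those of Ambainis, Kokainis, and Kothari \cite{AKK16}, who
gave functions with
\[
D(f)\ge R(f)\ge \Dsc(f)^{2-o(1)}
\qquad\text{and functions with}\qquad
Q(f)\ge \Dsc(f)^{1.5-o(1)} .
\]
This leaves the quantum exponent undetermined.

\begin{question}
\label{q:quantum}
Is there a family of total functions with $Q(f)\ge \Dsc(f)^{2-o(1)}$?
\end{question}

The classical picture is also incomplete. The construction of \cite{AKK16} proceeds
in rounds. Its bounds fall short of quadratic by the fan-in of one round, times a
logarithmic factor for every round, and no choice of parameters makes this product
polylogarithmic.

\begin{question}
\label{q:polylog}
Is the inequality $D(f)\le \Dsc(f)^2$ tight up to polylogarithmic factors?
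\end{question}

Much more is known when only the $1$-inputs have to be partitioned. In that setting
there are quadratic gaps, up to logarithmic factors, for all three query measures
\cite{GPW18,GJPW18,AKK16}. There are even quadratic gaps for certificate complexity
\cite{BBGJK21}, from which Pabbaraju \cite{Pab26} recently removed the logarithms.
Those results do not supply a narrow partition of the $0$-inputs, which is the
difficulty here. Our main result answers both questions positively.

\begin{theorem}
\label{thm:main}
For each of the following bounds there is a family of total Boolean functions $f$,
with $w=\Dsc(f)\to\infty$, that satisfies it:
\begin{align*}
\textup{(a)}\quad D(f)&=\Omega\bigl(w^2/\log^4 w\bigr),\\
\textup{(b)}\quad R(f)&\ge w^2\big/2^{O(\sqrt{\log w})},\\
\textup{(c)}\quad Q(f)&\ge w^2\big/2^{O(\sqrt{\log w\,\log\log w})}.
\end{align*}
\end{theorem}

By \eqref{eq:basic}, the exponent $2$ is optimal in each case. Part (a) also carries
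over to communication complexity. Aho, Ullman, and Yannakakis \cite{AUY83} proved
that a two-party function with partition number $\chi$ has a deterministic protocol
of cost $O(\log^2\chi)$. We obtain a lower bound of
$\Omega(\log^2\chi/(\log\log\chi)^5)$, where the previous record was
$(\log\chi)^{2-o(1)}$ \cite{AKK16}. We do not achieve a polylogarithmic loss in
parts (b) and (c).

We next describe the proofs. The overall plan comes from \cite{AKK16}: iterate a step
that multiplies query complexity by about $m^2$ and partition width by about $m$,
while keeping one kind of certificate much cheaper than the other. The new
ingredient is to iterate functions that are not Boolean. Our functions return either
a value or a failure symbol $\bot$. Every value has short unambiguous certificates,
and only $\bot$ is expensive to certify. The cost of $\bot$ stays under control
because a subcube at one level relies on only about $m$ failures at the level below.

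For the classical bounds, the value returned is the name of a leaf of an AND-OR tree.
At that leaf we store a pointer, in the manner of \cite{GPW18}, that rules out every
competing certificate. The pointer refers directly to input bits, so it adds to the
cost of a level where a cheat sheet would multiply it. This lets us use constant
fan-in. The function is defined in Section~\ref{sec:ptr}, and its lower bounds are
proved in Section~\ref{sec:classical}.

For the quantum bound, the value returned is a bit stored inside a cheat sheet of the
kind introduced by Aaronson, Ben-David, and Kothari \cite{ABK16}. In \cite{AKK16},
only the output $1$ of a cheat sheet is cheap to certify unambiguously. The next gate
is therefore an AND, where Grover search saves a square root. In our construction
both $0$ and $1$ are cheap, and $\bot$ never occurs on the hard inputs, so the next
gate can be one that is hard for quantum algorithms. This function is defined in
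Section~\ref{sec:cs} and analyzed in Section~\ref{sec:quantum}.
Section~\ref{sec:disc} lists some remaining problems.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and logarithms are to base $2$. For possibly partial
Boolean functions $f$ and $g$, the composition $f\circ g$ applies $g$ to disjoint
blocks of variables and applies $f$ to the results. It is defined on an input when
all these applications are defined.

\subsection{Query complexity}

We use the standard definitions of $D$, $R$, and $Q$, with error $1/3$ and worst-case
cost \cite{BW02}. We write $R_\varepsilon$ for randomized complexity with error
$\varepsilon>0$, and $R_0$ for the expected cost of zero-error algorithms. An
algorithm for a partial function need only be correct on its domain.

A \emph{$1$-certificate} of a total function $f$ is a partial assignment all of whose
extensions lie in $f^{-1}(1)$, and $0$-certificates are defined likewise. The last
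inequality in \eqref{eq:basic} holds because $D(f)$ is at most the square of the
certificate complexity of $f$ \cite{BW02}, which is at most $\Dsc(f)$.

\subsection{Subcube partition complexity}

It will be convenient to measure sets of inputs. For $X\subseteq\B^n$, let $U(X)$ be
the least $w\ge 0$ such that $X$ is a disjoint union of subcubes of width at most $w$.
Then
\[
\Dsc(f)=\max\{U(f^{-1}(0)),\,U(f^{-1}(1))\}.
\]
If $\mathcal E$ is a condition on the input, $U[\mathcal E]$ denotes $U$ of the set
of inputs that satisfy it. All our upper bounds come from two rules.

\begin{proposition}
\label{prop:rules}
For any sets $X_1,\dots,X_k\subseteq\B^n$, we have $U(\bigcap_i X_i)\le\sum_i U(X_i)$.
If the sets are pairwise disjoint, then $U(\bigcup_i X_i)\le\max_i U(X_i)$.
\end{proposition}

\begin{proof}
Fix an optimal partition of each $X_i$. For the intersection, pick one subcube from
each partition in all possible ways and intersect them. The nonempty results are
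disjoint subcubes of width at most $\sum_i U(X_i)$ that cover $\bigcap_i X_i$. For the
disjoint union, take all the subcubes together.
\end{proof}

\subsection{Quantum lower bounds}

Part (c) of Theorem~\ref{thm:main} uses three published results. The first follows
from the composition theorem for the general adversary bound and the tightness of
that bound \cite{HLS07,LMRSS11}. For the extension to partial functions, see
\cite{Kim13} and \cite[Appendix F]{AGGW17}.

\begin{proposition}
\label{prop:comp}
There is a constant $0<\gamma\le1$ such that $Q(f\circ g)\ge\gamma\,Q(f)Q(g)$ for all
possibly partial Boolean functions $f$ and $g$.
\end{proposition}

The second is the strong direct product theorem of Lee and Roland \cite{LR13}.

\begin{proposition}
\label{prop:sdpt}
There is a constant $\eta>0$ with the following property. Let $F$ be a possibly partial
Boolean function and let $L\ge1$. A quantum algorithm that outputs
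$(F(y^1),\dots,F(y^L))$ with probability at least $2^{-\eta L}$, for all
$y^1,\dots,y^L$ in the domain of $F$, makes at least $\eta L\,Q(F)$ queries.
\end{proposition}

The third is the lower bound of Belovs and \v{S}palek \cite{BS13} for $k$-sum, in the
form established in \cite{ABK16} for logarithmic $k$ and inputs written in binary.

\begin{proposition}
\label{prop:ksum}
There is a constant $A\ge1$ such that, for infinitely many $m$, the following holds
with $\kappa=\lceil\log^A m\rceil$. Some total function $K:\B^m\to\B$ has
$Q(K)\ge m/\kappa$, and each of its $1$-inputs extends a $1$-certificate of width at
most $\kappa$.
\end{proposition}

\section{Iterated pointer function}
\label{sec:ptr}

Let $m\ge2$ be a power of two and let $h\ge1$. Consider the complete $m^2$-ary tree of
height $h$, with the leaves at level $0$. We arrange the children of an internal node
$v$ in an $m\times m$ array, and write $v_{r,k}$ for the child in row $r$ and column
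$k$. It may help to think of $v$ as the OR, over its rows, of the AND of each row.

The $0$-certificates of that formula are supported on sets we call \emph{cuts}. The
only cut of a leaf $p$ is $\{p\}$. A cut of an internal node is obtained by choosing
one child in each row, choosing a cut of each chosen child, and taking the union. A
cut of a node at level $j$ thus has $m^j$ leaves. The number $N_j$ of such cuts
satisfies $N_0=1$ and $N_j=(mN_{j-1})^m$, and so
\[
\log N_j=(m+m^2+\dots+m^j)\log m\le\lambda_j,
\qquad\text{where }\lambda_j=2m^j\log m .
\]
For each node at level $j\ge1$, fix a surjection from $\B^{\lambda_j}$ onto its cuts.
We say that a string \emph{names} its image.

The input assigns a \emph{record} to each leaf $p$. The record consists of a bit $x_p$
and, for each $j\in[h]$, a \emph{flag} $\phi_{p,j}\in\B$ and a \emph{pointer}
$\pi_{p,j}\in\B^{\lambda_j}$. The input length is $m^{O(h)}$.

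\begin{definition}
The \emph{head} $H(v)$ of a node $v$ is either a leaf below $v$ or $\bot$. For a leaf
$p$, we set $H(p)=p$ if $x_p=1$, and $H(p)=\bot$ otherwise. Now let $v$ be at level
$j\ge1$. Row $r$ of $v$ is \emph{full} if $H(v_{r,k})\ne\bot$ for all $k$. It
\emph{wins with leaf $p$} if
\begin{enumerate}
\item it is full;
\item $p$ is one of the $m$ heads in the row, and the only one whose $j$th flag is $1$;
and
\item $x_q=0$ for every leaf $q$ that lies in the cut of $v$ named by $\pi_{p,j}$ and is
not below row $r$.
\end{enumerate}
We set $H(v)=p$ if some row wins with leaf $p$, and $H(v)=\bot$ if no row wins. The
total function $\PTR_{m,h}$ equals $1$ exactly when the head of the root is not $\bot$.
\end{definition}

The next proposition shows that heads are well defined.

\begin{proposition}
\label{prop:unique}
At most one row of an internal node wins. For any node $v$ with $H(v)\ne\bot$, every cut
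of $v$ contains a leaf $q$ with $x_q=1$.
\end{proposition}

\begin{proof}
We use induction on the level, and leaves are immediate. Suppose that row $r$ of $v$
wins. Every cut of $v$ includes a cut of some child in row $r$, and that child has a
head other than $\bot$. By induction, every cut of $v$ contains a leaf $q$ below row
$r$ with $x_q=1$. This proves the second claim. It also shows that condition 3 fails
for every other row.
\end{proof}

\begin{proposition}
\label{prop:ptr-upper}
We have $\Dsc(\PTR_{m,h})\le 6h^2m^{h+1}\log m$.
\end{proposition}

\begin{proof}
Let $c_j$ be the maximum of $U[H(v)=p]$ over nodes $v$ at level $j$ and leaves $p$, and
let $u_j$ be the maximum of $U[H(v)=\bot]$ over the same nodes. We have $c_0=u_0=1$.

Fix a node $v$ at level $j\ge1$ and inspect its row $r$ as follows. Look at the heads
$H(v_{r,1}),H(v_{r,2}),\dots$ in order, and stop at the first $\bot$. If the row is full,
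read the $j$th flags of its $m$ heads. If exactly one of them is $1$, read the $j$th
pointer of that head, and then read the bits $x_q$ in condition 3. The transcript of
this inspection determines whether the row wins, and with which leaf.

Different transcripts correspond to disjoint sets of inputs. The set for one transcript
is an intersection of conditions on heads of children and on single bits. By
Proposition~\ref{prop:rules}, its $U$-value is at most
\begin{align}
mc_{j-1}+m+\lambda_j+m^j&\le mc_{j-1}+4m^j\log m
&&\text{if the row is full,}\label{eq:full}\\
(m-1)c_{j-1}+u_{j-1}&&&\text{if it is not.}\label{eq:notfull}
\end{align}

By Proposition~\ref{prop:unique}, $H(v)=p$ holds exactly when the row above $p$ wins with
$p$. This set is a disjoint union of transcript sets of a single full row, so $c_j$ is
bounded by \eqref{eq:full}. By induction,
\[
c_j\le b_j,\qquad\text{where } b_j=m^j(1+4j\log m)=mb_{j-1}+4m^j\log m .
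\]

Both \eqref{eq:full} and \eqref{eq:notfull} are at most $b_j+u_{j-1}$, so the same bound
holds for $U[\text{row $r$ does not win}]$. Intersecting over the $m$ rows gives
$u_j\le m(u_{j-1}+b_j)$. We divide by $m^j$ and sum over $j$ to get
\[
\frac{u_h}{m^h}\le 1+\sum_{j=1}^h m(1+4j\log m)\le 6h^2m\log m .
\]
This bounds $U(\PTR_{m,h}^{-1}(0))$. The set $\PTR_{m,h}^{-1}(1)$ is the disjoint union,
over leaves $p$, of the sets on which the root has head $p$. Its $U$-value is therefore
at most $b_h\le 5hm^h\log m$.
\end{proof}

\section{Classical query complexity of \texorpdfstring{$\PTR_{m,h}$}{PTR}}
\label{sec:classical}

This section proves the following lower bounds.

\begin{theorem}
\label{thm:classical}
We have $D(\PTR_{m,h})\ge m^{2h}$, and
$R_\varepsilon(\PTR_{m,h})\ge(1-2\varepsilon)(m^2/4)^h$ for $0\le\varepsilon<1/2$.
\end{theorem}

We allow algorithms to \emph{probe} a leaf, which reveals its whole record. A bit query
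can be answered with one probe, so it suffices to lower bound the number of probes.

\subsection{The hard distribution}

We construct inputs on which the function depends on the record of one hidden leaf.
They refine the standard hard inputs for AND-OR trees \cite{SW86}.

A leaf has a single, trivial \emph{layout}. A layout $\omega$ of an internal node $v$
consists of a layout $\omega_{r,k}$ of each child, a column $k_r$ for each row $r$, and
a row $r^*$. In the \emph{hard distribution} on layouts, all these choices are uniform
and independent, at every level.

A layout $\omega$ of $v$ determines four objects: an \emph{open leaf} $p(\omega)$, a cut
$\Gamma(\omega)$ of $v$ containing it, a \emph{completing record} $\tau(\omega)$, and a
\emph{fixed record} for each leaf below $v$ other than $p(\omega)$. If $v$ is a leaf,
then $v$ is the open leaf, the cut is $\{v\}$, and the completing record has $x=1$ and
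is zero elsewhere. If $v$ is at level $j\ge1$, the four objects are as follows.
\begin{itemize}
\item The open leaf is $p(\omega)=p(\omega_{r^*,k_{r^*}})$.
\item The cut is $\Gamma(\omega)=\bigcup_{r}\Gamma(\omega_{r,k_r})$.
\item The record $\tau(\omega)$ is $\tau(\omega_{r^*,k_{r^*}})$ with its $j$th flag set to
$1$ and its $j$th pointer set to the first string that names $\Gamma(\omega)$. In
particular, its flags of index greater than $j$ are $0$.
\item The fixed records of the children's layouts are kept. For $k\ne k_r$, the leaf
$p(\omega_{r,k})$ receives the record $\tau(\omega_{r,k})$. For $r\ne r^*$, the leaf
$p(\omega_{r,k_r})$ receives the all-zero record.
\end{itemize}

\begin{proposition}
\label{prop:layout}
Let $\omega$ be a layout of a node $v$ at level $j$, let $p=p(\omega)$, and consider an
input that contains the fixed records of $\omega$.
\begin{enumerate}
\item[\textup{(i)}] We have $x_q=0$ for all $q\in\Gamma(\omega)\setminus\{p\}$. Hence
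$H(v)=\bot$ if $x_p=0$.
\item[\textup{(ii)}] If the record of $p$ agrees with $\tau(\omega)$ on the bit $x$ and on
the flags and pointers of index at most $j$, then $H(v)=p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both claims are clear for $j=0$, so let $j\ge1$ and use induction. The bits $x_q$ vanish
on each $\Gamma(\omega_{r,k_r})$ away from its open leaf. For $r\ne r^*$, that open leaf
has the all-zero record. This proves the first part of (i), and the second part follows
from Proposition~\ref{prop:unique}.

For (ii), induction shows that $H(v_{r^*,k})=p(\omega_{r^*,k})$ for every $k$, so row
$r^*$ is full. Among these heads, only $p$ has its $j$th flag set. Its $j$th pointer
names $\Gamma(\omega)$, and condition 3 holds by (i). Thus row $r^*$ wins with $p$.
\end{proof}

For a layout $\omega$ of the root, let $X^0_\omega$ and $X^1_\omega$ be the inputs that
contain its fixed records and give the open leaf the all-zero record and $\tau(\omega)$,
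respectively. These inputs differ only at the open leaf, and $\PTR_{m,h}(X^b_\omega)=b$.
It remains to show that the open leaf is hard to find.

\subsection{Complexity of finding the open leaf}

Against a deterministic algorithm, the open leaf can be made the last one probed.

\begin{lemma}
\label{lem:adversary}
Let $v$ be at level $j$. An adversary can answer any adaptive sequence of probes to
$m^{2j}-1$ distinct leaves below $v$ so that its answers are the fixed records of a
layout of $v$.
\end{lemma}

\begin{proof}
There is nothing to answer when $j=0$. For $j\ge1$, the adversary runs a separate
inductive strategy below each child. Suppose that the last unprobed leaf below $v_{r,k}$
is probed. The earlier answers below this child are the fixed records of some layout
$\omega_{r,k}$, whose open leaf is the one now probed. If another child in row $r$ still
has an unprobed leaf, the adversary answers $\tau(\omega_{r,k})$. Otherwise it answers
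with the all-zero record and sets $k_r=k$.

At the end, one leaf is unprobed. It lies below some child $v_{r^*,k}$, and we set
$k_{r^*}=k$. The answers below this child also come from a layout, by induction. Every
other child in row $r^*$ received its completing record. In each row $r\ne r^*$, the
child in column $k_r$ received the all-zero record and the others received their
completing records. The answers are therefore the fixed records of a layout of $v$.
\end{proof}

For randomized algorithms we compare expected cost with success probability, since this
ratio survives recursion even when subproblems are abandoned halfway. Sabotage
complexity \cite{BK18} and linearized complexity \cite{BBGM22} are based on related
ideas. We begin with unstructured search.

\begin{lemma}
\label{lem:search}
A target is drawn uniformly from $[m]$. A deterministic procedure tests elements of $[m]$,
learning only whether each is the target, and stops when it finds the target or earlier.
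If it succeeds with probability $\rho$, then it tests at least $\rho m/2$ distinct elements
in expectation.
\end{lemma}

\begin{proof}
Until it succeeds, the procedure follows a fixed list of $t\le m$ distinct elements. So
$\rho=t/m$, and the expected number tested is $\sum_{i=1}^t(1-\frac{i-1}{m})\ge t/2$.
\end{proof}

A \emph{searcher} for a node $v$ is a deterministic procedure that probes leaves below $v$
and is shown their fixed records under an unknown layout. If it probes the open leaf, it
\emph{succeeds} and stops. It may also give up at any time.

\begin{lemma}
\label{lem:recursion}
Let $v$ be at level $j$. Under the hard distribution, a searcher for $v$ that succeeds with
probability $\rho$ makes at least $\rho\,(m^2/4)^j$ probes in expectation.
\end{lemma}

\begin{proof}
For $j=0$, success takes one probe. Let $j\ge1$. Say that the child $v_{r,k}$ is
\emph{opened} if the searcher probes $p(\omega_{r,k})$, and that row $r$ is \emph{resolved}
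if $v_{r,k_r}$ is opened. Let $Z$, $Z'$, and $Z''$ be the numbers of probes, opened children,
and resolved rows. The lemma follows from the three inequalities
\begin{equation}
\label{eq:three}
\E[Z]\ge\Bigl(\frac{m^2}{4}\Bigr)^{j-1}\E[Z'],\qquad
\E[Z']\ge\frac m2\,\E[Z''],\qquad
\E[Z'']\ge\frac m2\,\rho .
\end{equation}
Note that the record $\tau(\omega)$, which depends on the layouts of several children, is
never shown to the searcher.

For the first inequality, fix a child $v_{r,k}$ and condition on all random choices except
$\omega_{r,k}$. The outcome of every probe outside this child is now determined. Until the
child is opened, the probes below it are therefore those of a searcher for $v_{r,k}$, whose
layout still follows the hard distribution. By induction, the expected number of these probes
is at least $(m^2/4)^{j-1}$ times the probability that the child is opened. We average over the
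conditioning and sum over the children.

For the second, fix a row $r$ and condition on all choices except $k_r$. Until the row is
resolved, each opened child $v_{r,k}$ shows the record $\tau(\omega_{r,k})$, and the outcomes of
all other probes are determined. Opening children in this row is thus a search for the uniform
target $k_r$. By Lemma~\ref{lem:search}, the expected number of opened children in the row is at
least $m/2$ times the probability that the row is resolved. We average and sum over the rows.

For the third, condition on all choices except $r^*$. Resolving a row $r\ne r^*$ shows the
all-zero record, resolving row $r^*$ is success, and the outcomes of all other probes are
determined. Lemma~\ref{lem:search} applies with target $r^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Suppose that a deterministic algorithm always probes fewer than $m^{2h}$ leaves. Run it against the
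adversary of Lemma~\ref{lem:adversary}, adding probes at the end until one leaf remains. For the
resulting layout $\omega$, the algorithm behaves identically on $X^0_\omega$ and $X^1_\omega$, so it
errs on one of them.

Now take a randomized algorithm with error $\varepsilon$. For a fixed setting of its coins, its runs on
$X^0_\omega$ and $X^1_\omega$ coincide unless it probes the open leaf. Its acceptance probabilities on
the two inputs differ by at least $1-2\varepsilon$. So, for every $\omega$, it probes the open leaf of
$X^0_\omega$ with probability at least $1-2\varepsilon$. Each setting of the coins defines a searcher for
the root. Applying Lemma~\ref{lem:recursion} and averaging over the coins, we find that the expected
number of probes on $X^0_\omega$, for a random $\omega$, is at least $(1-2\varepsilon)(m^2/4)^h$.
\end{proof}

\section{Iterated cheat sheet function}
\label{sec:cs}

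We now construct the function for the quantum separation. Let $m$ be large, and let $\kappa\ge2$ and $K$
be as in Proposition~\ref{prop:ksum}. We will consider strings over $\{0,1,\bot\}$. Such a string
\emph{satisfies} a Boolean partial assignment if it has the prescribed Boolean value at every assigned
position.

\subsection{The base function}

The base function $F$ is a simplified, partial version of the function used in \cite{ABK16} to separate
quantum query complexity from certificate complexity. Its input $y$ consists of $2m$ blocks
$y_{i,b}\in\B^m$, where $i\in[m]$ and $b\in\B$. We are promised that for each $i$ there is exactly one
$z_i\in\B$ with $K(y_{i,z_i})=1$, and we define $F(y)=K(z_1,\dots,z_m)$.

We single out two families of partial assignments to $y$, each of width at most $m\kappa$.
\begin{itemize}
\item To form a \emph{$0$-witness}, choose $z\in K^{-1}(0)$. For each $i\in[m]$, place a $1$-certificate of
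$K$ of width at most $\kappa$ on the block $y_{i,z_i}$.
\item To form a \emph{$1$-witness}, choose a $1$-certificate $\sigma$ of $K$ of width at most $\kappa$. For
each $i$ in the domain of $\sigma$, set the entire block $y_{i,1-\sigma(i)}$ to a string in $K^{-1}(0)$.
\end{itemize}

\begin{proposition}
\label{prop:base}
The following hold.
\begin{enumerate}
\item[\textup{(i)}] $Q(F)\ge\gamma^2m^2/\kappa^2$.
\item[\textup{(ii)}] Every $y$ in the domain of $F$ satisfies an $F(y)$-witness.
\item[\textup{(iii)}] There is a decision tree on $\{0,1,\bot\}^{2m^2}$ that makes at most $2m^2$ queries,
receives the answer $\bot$ at most $2m$ times, and outputs a bit $\beta(y)$ such that $\beta(y)=b$ whenever
$y$ satisfies a $b$-witness.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ be the partial function with $S(1,0)=0$ and $S(0,1)=1$. Then $Q(S)=1$ and $F=K\circ S\circ K$, so (i)
follows from Propositions~\ref{prop:comp} and~\ref{prop:ksum}.

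For (ii), let $z$ be the string given by the promise. If $K(z)=0$, choose a short $1$-certificate in each block
$y_{i,z_i}$. If $K(z)=1$, choose a short $1$-certificate $\sigma$ that $z$ extends. The promise then gives
$K(y_{i,1-\sigma(i)})=0$ for each $i$ in its domain.

For (iii), the tree reads each block from left to right and abandons the block at its first $\bot$. A
$1$-witness assigns only entire blocks, and every block free of $\bot$ has been read completely. The tree
therefore knows whether $y$ satisfies some $1$-witness, and it outputs $1$ exactly in that case.

It remains to check that $y$ cannot satisfy both a $0$-witness, built from $z$, and a $1$-witness, built from
$\sigma$. Since $K(z)=0$, the string $z$ does not extend $\sigma$, so $z_i=1-\sigma(i)$ for some $i$. The block
$y_{i,z_i}$ would then be a string in $K^{-1}(0)$ that extends a $1$-certificate of $K$, which is impossible.
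\end{proof}

\subsection{The three-valued gate and its iteration}

With $\eta$ as in Proposition~\ref{prop:sdpt}, set
\[
L=\lceil\eta^{-1}\log(576m^4)\rceil,\qquad
\lambda=\lceil m\kappa\log(4m^2+1)\rceil,\qquad
s=L\lambda+1+Lm\kappa .
\]
Note that $2mL+1\le s=O(m\kappa\log^2m)$. A witness can be written as a list of $m\kappa$ entries, each blank
or one of $4m^2$ literals, so there are at most $2^\lambda$ witnesses. For each $b\in\B$, fix a surjection from
$\B^\lambda$ onto the $b$-witnesses.

\begin{definition}
The gate $G:\{0,1,\bot\}^M\to\{0,1,\bot\}$ takes $L$ strings $y^1,\dots,y^L$ of length $2m^2$ and a table with
one \emph{cell} of length $L\lambda+1$ for each address $a\in\B^L$. Thus $M=2m^2L+2^L(L\lambda+1)$. If cell $a$
contains no $\bot$, we read it as the name of an $a_t$-witness for each $t\in[L]$, followed by one
\emph{payload} bit. The cell is \emph{valid} if it contains no $\bot$ and each $y^t$ satisfies the $t$th witness.
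The gate outputs the payload of the valid cell if there is one, and $\bot$ otherwise.
\end{definition}

By Proposition~\ref{prop:base}(iii), only the cell with address $(\beta(y^1),\dots,\beta(y^L))$ can be valid, so
$G$ is well defined.

\begin{proposition}
\label{prop:gate}
The gate has the following properties.
\begin{enumerate}
\item[\textup{(i)}] For $b\in\B$, the set $G^{-1}(b)$ is a disjoint union of sets, each defined by prescribing
Boolean values at no more than $s$ positions.
\item[\textup{(ii)}] $G$ is computed by a decision tree that makes at most $2ms$ queries and receives the answer
$\bot$ at most $s$ times.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take one set for each address and each Boolean content of that cell with payload $b$. The set prescribes
this content and the $L$ witnesses it names, which involves at most $L\lambda+1+Lm\kappa=s$ positions. These sets
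cover $G^{-1}(b)$, and they are disjoint because at most one cell is valid.

For (ii), first compute $a=(\beta(y^1),\dots,\beta(y^L))$ using Proposition~\ref{prop:base}(iii). Then read cell $a$,
followed by the positions assigned by its witnesses, and output $\bot$ as soon as this second phase meets a $\bot$.
In total there are at most $2m^2L+s\le2ms$ queries, and at most $2mL+1\le s$ of them are answered by $\bot$.
\end{proof}

Let $G_0$ be the identity on one Boolean variable. For $h\ge1$, let $G_h:\B^{M^h}\to\{0,1,\bot\}$ apply $G$ to the
outputs of $M$ copies of $G_{h-1}$ on disjoint variables. The total Boolean function $\CS_{m,h}$ equals $1$ exactly
when $G_h$ outputs $1$.

\begin{proposition}
\label{prop:cs-upper}
For $h\ge1$, we have $\Dsc(\CS_{m,h})\le 2mh\,s^h$.
\end{proposition}

\begin{proof}
Let $c_h=\max_{b\in\B}U[G_h=b]$ and $u_h=U[G_h=\bot]$, so that $c_0=1$ and $u_0=0$. If we prescribe Boolean outputs
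for $t$ copies of $G_{h-1}$ and the output $\bot$ for $e$ others, Proposition~\ref{prop:rules} shows that the
resulting set of inputs has $U$-value at most $tc_{h-1}+eu_{h-1}$.

Applying this to the sets in Proposition~\ref{prop:gate}(i) gives $c_h\le sc_{h-1}$, and hence $c_h\le s^h$. Applying
it to the leaves labeled $\bot$ of the tree in Proposition~\ref{prop:gate}(ii) gives
\[
u_h\le 2ms\,c_{h-1}+s\,u_{h-1}\le 2m\,s^h+s\,u_{h-1},
\]
and hence $u_h\le2mh\,s^h$. Finally, $\CS_{m,h}^{-1}(1)=G_h^{-1}(1)$, and $\CS_{m,h}^{-1}(0)$ is the disjoint union of
$G_h^{-1}(0)$ and $G_h^{-1}(\bot)$.
\end{proof}

\section{Quantum query complexity of \texorpdfstring{$\CS_{m,h}$}{CS}}
\label{sec:quantum}

\begin{theorem}
\label{thm:quantum}
For $h\ge1$, we have $Q(\CS_{m,h})\ge(\gamma^3m^2/\kappa^2)^h$.
\end{theorem}

Let $P$ be the partial Boolean function obtained by restricting $G$ to the Boolean inputs that have a valid cell.
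We show that the payload is hard to read even under this promise. The argument adapts the cheat sheet lower bound of
\cite{ABK16}, which combines the hybrid method \cite{BBBV97} with the direct product theorem.

\begin{lemma}
\label{lem:payload}
We have $Q(P)\ge Q(F)$.
\end{lemma}

\begin{proof}
Take an algorithm for $P$ that makes $T$ queries. Since $Q(F)\le2m^2$, we may assume that $T\le2m^2$. Let
$y^1,\dots,y^L$ be arbitrary inputs in the domain of $F$, and let $a=(F(y^1),\dots,F(y^L))$. Let $X$ consist of these
strings and an all-zero table. For $b\in\B$, obtain $X^b$ from $X$ by writing in cell $a$ the payload $b$ and the names
of witnesses satisfied by $y^1,\dots,y^L$. Such witnesses exist by Proposition~\ref{prop:base}(ii). Then $X^b$ is in
the domain of $P$, and $P(X^b)=b$.

The acceptance probabilities on $X^0$ and $X^1$ differ by at least $1/3$. So, for some $b$, the acceptance probabilities
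on $X$ and $X^b$ differ by at least $1/6$. The final states of those two runs are then at Euclidean distance at least
$1/6$.

Let $p_t$ be the probability that measuring the index register just before the $t$th query, in the run on $X$, yields a
position in cell $a$. The inputs $X$ and $X^b$ differ only in that cell. Applying their two oracles to the state before
the $t$th query therefore gives vectors at distance at most $2\sqrt{p_t}$. Changing the oracle one query at a time, we
find that the final states are at distance at most $2\sum_t\sqrt{p_t}$. Hence $\sum_t\sqrt{p_t}\ge1/12$, and by the
Cauchy--Schwarz inequality,
\[
\frac1T\sum_{t=1}^Tp_t\ge\frac1{144T^2}\ge\frac1{576m^4}\ge2^{-\eta L}.
\]

Now consider the following algorithm, which queries only $y^1,\dots,y^L$. It picks $t\in[T]$ uniformly, simulates the run
on $X$ up to just before the $t$th query, and measures the index register. If the outcome lies in the table, it outputs
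the address of that cell. This algorithm makes at most $T$ queries, and on every input it outputs
$(F(y^1),\dots,F(y^L))$ with probability at least $2^{-\eta L}$. Proposition~\ref{prop:sdpt} gives
$T\ge\eta L\,Q(F)\ge Q(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Let $P_h$ be the $h$-fold composition of $P$ with itself. By induction on $h$, the function $G_h$ agrees with $P_h$ on the
domain of $P_h$, and therefore so does $\CS_{m,h}$. Proposition~\ref{prop:comp}, Lemma~\ref{lem:payload}, and
Proposition~\ref{prop:base}(i) give
\[
Q(\CS_{m,h})\ge Q(P_h)\ge\gamma^{h-1}Q(P)^h\ge(\gamma^3m^2/\kappa^2)^h. \qedhere
\]
\end{proof}

The main theorem now follows by choosing the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take $f=\PTR_{2,h}$. Proposition~\ref{prop:ptr-upper} and Theorem~\ref{thm:classical} give $w\le12h^22^h$ and
$D(f)\ge4^h$. By \eqref{eq:basic}, we also have $w\ge2^h$. Hence
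\[
D(f)\ge\frac{w^2}{144h^4}\ge\frac{w^2}{144\log^4w}.
\]

(b) Take $f=\PTR_{m,h}$ with $m=2^h$ and $h\ge2$. The same two results give $w\le6h^3\,2^{h^2+h}$ and
$R(f)\ge\frac13\,2^{2h^2-2h}$, so
\[
R(f)\ge\frac{w^2}{108\,h^6\,2^{4h}} .
\]
By \eqref{eq:basic}, $\log w\ge h^2-h-1$, and thus $h\le\sqrt{\log w}+2$.

(c) Take $f=\CS_{m,h}$ with $h=\lceil\log m/\log\log m\rceil$. There is a constant $C$ such that $s\le m\log^Cm$ and
$\gamma^3/\kappa^2\ge\log^{-C}m$ for large $m$. Proposition~\ref{prop:cs-upper} and Theorem~\ref{thm:quantum} give
\[
Q(f)\ge\frac{w^2}{4m^2h^2(\log m)^{3Ch}}=\frac{w^2}{2^{O(\log m)}} .
\]
By \eqref{eq:basic}, $\log w\ge\frac12\log Q(f)=\Omega(\log^2m/\log\log m)$. In particular $\log w\ge\log m$ for large $m$,
and so $\log m=O(\sqrt{\log w\,\log\log w})$.
\end{proof}

We record two consequences. The public-coin partition bound $\mathrm{PPRT}(f)$ of Jain, Lee, and Vishnoi \cite{JLV14} is at
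most $\Dsc(f)$ \cite{KRS15}. Part (c) therefore shows that this classical lower bound can be almost quadratically smaller
than quantum query complexity.

\begin{corollary}
There is a family of total functions with $Q(f)\to\infty$ and $Q(f)\ge\mathrm{PPRT}(f)^{2-o(1)}$.
\end{corollary}

For a two-party function $\Phi$, let $\Dcc(\Phi)$ be its deterministic communication complexity, and let $\chi(\Phi)$ be the
least number of monochromatic rectangles that partition its domain.

\begin{corollary}
There is a family of total two-party functions with $\chi(\Phi)\to\infty$ and
\[
\Dcc(\Phi)=\Omega\left(\frac{\log^2\chi(\Phi)}{(\log\log\chi(\Phi))^5}\right).
\]
\end{corollary}

\begin{proof}
The simulation theorem of \cite{GPW18} associates with every $f:\B^n\to\B$ a total two-party function $\Phi$ such that
$\Dcc(\Phi)=\Omega(D(f)\log n)$ and $\log\chi(\Phi)=O(\Dsc(f)\log n)$. For $f=\PTR_{2,h}$ we have $\log n=\Theta(h)$, so
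$\Dcc(\Phi)=\Omega(h4^h)$ and $\log\chi(\Phi)=O(h^32^h)$. Thus $\Dcc(\Phi)=\Omega(\log^2\chi(\Phi)/h^5)$. The bound
$\Dcc(\Phi)=O(\log^2\chi(\Phi))$ of \cite{AUY83} gives $h=O(\log\log\chi(\Phi))$.
\end{proof}

\section{Discussion and open problems}
\label{sec:disc}

The proof of Theorem~\ref{thm:classical} bounds the expected number of queries, so part (b) of Theorem~\ref{thm:main} also
holds for zero-error algorithms and for bounded-error algorithms charged their expected cost. In particular, it applies to
the zero-error setting in which Friedgut, Kahn, and Wigderson \cite{FKW02} first asked for a separation.

The exponents relating $D$, $R$, and $Q$ to $\Dsc$ are now all known to equal $2$, but the lower-order factors are not
settled. We do not know whether $R(f)$ or $Q(f)$ can be as large as $\Dsc(f)^2/\mathrm{polylog}\,\Dsc(f)$. In
\eqref{eq:three} we lose a constant factor at each level, because a random search finds its target halfway on average. The
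quantum proof loses a power of $\log m$ at each level. Either loss forces us to use few levels with a large fan-in, and the
fan-in itself appears in the bound on $\Dsc$. Can these losses be avoided, or is there a general upper bound on $R(f)$ that
saves more than a polylogarithmic factor over $\Dsc(f)^2$?

In the deterministic case, our bound on the width exceeds $2^h$ by two factors of $h$. One comes from storing pointers at
every level, and the other from certifying the heads that precede the first failure in a row. It remains open whether some
family satisfies $D(f)=\Omega(\Dsc(f)^2)$.

\end{document}
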